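\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\C}{{\mathcal{C}}}
\renewcommand{\S}{{\mathcal{S}}}
\newcommand{\Q}{{\mathcal{Q}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\tc}{{\tilde{c}}}
\newcommand{\ts}{{\tilde{s}}}

\begin{document}

\title{A short proof of the reversibility of FCFS infinite bipartite matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adan, Bu\v si\'c, Mairesse and Weiss proved that, under complete resource pooling, Loynes' scheme yields a first come first served (FCFS) matching of two independent bi-infinite i.i.d.\ sequences, and that exchanging the two items of every matched pair gives i.i.d.\ sequences again, matched FCFS in reversed time. We give a short, self-contained proof. It rests on one operation on words: swap two adjacent letters unless they are compatible. This involution preserves a product weight. Applied alternately at even and odd sites, it produces the two sequences, their matching and the exchanged sequences all at once. Stability and the product form distributions follow from the same construction. No balance equation, subadditivity or Palm calculus is needed.
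\end{abstract}

\section{Introduction}

We work with the model of Caldentey, Kaplan and Weiss \cite{CKW}.

\begin{definition}
Let $G$ be a connected bipartite graph whose sides are a finite set $\C$ of customer types and a finite set $\S$ of server types. Let $\alpha$ and $\beta$ be probability vectors with positive entries on $\C$ and on $\S$. The customers $(c^m)_{m\in\bZ}$ are i.i.d.\ with law $\alpha$, the servers $(s^n)_{n\in\bZ}$ are i.i.d.\ with law $\beta$, and the two sequences are independent. The model satisfies \emph{complete resource pooling} if
\begin{equation}\label{eq.crp}
\alpha_C<\beta_{\S(C)}\qquad\text{for all }\ \emptyset\ne C\subsetneq\C,
\end{equation}
where $\S(C)$ is the set of neighbors of $C$ in $G$.
\end{definition}

Condition (\ref{eq.crp}) is assumed throughout.

\medskip
{\bf Notations}: We write $\alpha_C$ and $\beta_S$ for the total masses of $C\subset\C$ and $S\subset\S$. Types adjacent in $G$ are \emph{compatible}, written $c\sim s$ or $s\sim c$. In particular two customers, or two servers, are never compatible. The \emph{weight} $p(w)$ of a finite word $w$ over $\C\cup\S$ is the product of the probabilities $\alpha_c$ and $\beta_s$ of its letters.

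\medskip
{\bf Motivations and previous works}: Adan and Weiss \cite{AW} showed by partial balance that (\ref{eq.crp}) makes FCFS matching stable. Adan, Bu\v si\'c, Mairesse and Weiss \cite{ABMW} then constructed the matching over $\bZ$ by the scheme of Loynes \cite{Loynes}, proved its reversibility, and found product forms for four detailed Markov chains. These are their Theorems 3, 4 and 5 (we use the numbering of the arXiv version). Their proof starts from the stability theorem of \cite{AW}. It continues with monotonicity and subadditivity lemmas, forward and backward coupling, and Palm calculus on matched blocks. The product forms are then checked with Kelly's lemma, one type of transition at a time.

A similar plan has been followed for directed matching \cite{AKRW,Weiss} and for non-bipartite graphs \cite{MBM1}. Moyal, Bu\v si\'c and Mairesse \cite{MBM2,MBM3} extended the Loynes construction to other policies and inputs, using subadditivity and erasing words. For non-bipartite graphs, Comte \cite{Comte} simplified the proofs of stability and of the product form by a reduction to order-independent loss queues.

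\medskip
{\bf New contributions of the paper}: We prove the three theorems in a different order.
\begin{itemize}
\item We first build a stationary matching from a single random word, by applying measure preserving involutions. The two time directions play the same role, so reversibility is visible from the start.
\item We then identify this matching with the Loynes limit. The construction already provides the stability estimate. For the coupling it is enough to let \emph{compatible} pairs arrive, and for these subadditivity is not needed.
\item We obtain the four product forms by reading the same construction along four staircases.
\end{itemize}
The only outside results used are Fatou's lemma, the Borel--Cantelli lemma and the ergodic theorem for i.i.d.\ sequences.

Several ideas are borrowed. The words that we call cores, their weights, and the way of summing them come from \cite{ABMW,AW}. The path in Lemma \ref{lem.erase} is that of \cite[Lemma 5]{ABMW}, and the sequences it provides are erasing words in the spirit of \cite{MBM2,MBM3}. The tail sum behind (\ref{eq.bc}) appears in \cite[Proposition 2]{ABMW}, and Lemma \ref{lem.kac} uses Kac's classical argument on return times. Our swaps are the Bender--Knuth involutions on linear extensions of a poset \cite{Stanley}, whose alternating product is known as gyration, see \cite{BDHKL}. Deriving a Burke-type property from a local measure preserving involution is familiar in last passage percolation and in discrete integrable systems \cite{BCS,CS}. We know of no earlier use of these involutions for FCFS matching.

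\medskip
{\bf Organization}: Section \ref{sec.fcfs} contains the definitions and the main theorem. Section \ref{sec.rev} constructs the reversible matching, and Section \ref{sec.loynes} completes the proof. Section \ref{sec.stat} derives the product forms.

\section{FCFS bipartite matching over $\bZ$}\label{sec.fcfs}

This section fixes the terminology, recalls the pair by pair rule, and states the result.

\begin{definition}
A \emph{matching} is a set $M\subset\bZ^2$ of \emph{links} $(m,n)$ with $c^m\sim s^n$, such that every customer and every server belongs to exactly one link. It is \emph{FCFS} if there are no two links $(m,n')$, $(m',n)$ with
\[
m<m',\qquad n<n',\qquad c^m\sim s^n.
\]
FCFS \emph{in reversed time} is defined with both inequalities reversed. The \emph{exchanged sequences} are given by $\ts^m=s^n$ and $\tc^n=c^m$ for $(m,n)\in M$. The link $(m,n)$ then joins $\ts^m$ to $\tc^n$.
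\end{definition}

An item \emph{waits} at time $N$ if its index is at most $N$ and the index of its partner exceeds $N$. The \emph{state} of $M$ at time $N$ consists of the list of waiting customers and the list of waiting servers, each giving the types in order of arrival. If $M$ is FCFS, no item of one list is compatible with an item of the other. Let $\Q$ be the countable set of pairs of finite lists that have this property and a common length. The empty state is denoted by $\emptyset$.

The \emph{pair by pair rule} updates a state of $\Q$ when $(c^{N+1},s^{N+1})$ arrives. Each of the two new items takes the oldest compatible waiting item, if there is one. If neither finds one and they are compatible, they take each other. A new item left without a partner joins its list. Let $O^{a,q}_N$, $N\ge a$, be the states obtained when we start from $q\in\Q$ at time $a$, and put $O^a=O^{a,\emptyset}$. The links formed when we start empty at time $a$ make up the one-sided FCFS matching $A^a$ of $(c^n,s^n)_{n>a}$. \emph{Loynes' scheme} consists in letting $a\to-\infty$.

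\begin{lemma}\label{lem.rule}
If a FCFS matching is in state $q\in\Q$ at time $a$, then after time $a$ its links are those formed by the rule, and its states are $O^{a,q}_N$.
\end{lemma}

\begin{proof}
Consider the step from $N$ to $N+1$. Suppose that $s^n$ is the oldest waiting server compatible with $c^{N+1}$. The partner of $c^{N+1}$ has index at least $n$, and the partner of $s^n$ has index at least $N+1$, so FCFS forces $c^{N+1}$ and $s^n$ to be partners. The same applies to $s^{N+1}$. If neither new item is compatible with a waiting one, both have partners of index at least $N+1$, and FCFS makes them partners if they are compatible. No other link can have $\max(m,n)=N+1$.
\end{proof}

\begin{definition}
A matching is \emph{regular} if, for some finite $k$, there are infinitely many negative times at which exactly $k$ customers and $k$ servers wait.
\end{definition}

Suppose that, in a random matching, the two lists have a common finite length $k_N$ whose law does not depend on $N$. Then the matching is a.s.\ regular, because by Fatou's lemma
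\begin{equation}\label{eq.fatou}
P\Big(\liminf_{N\to-\infty}k_N>K\Big)\le P(k_0>K)\longrightarrow0\qquad(K\to\infty).
\end{equation}

\begin{theorem}\label{thm.main}
Assume complete resource pooling.
\begin{enumerate}
\item[(i)] Almost surely there is exactly one regular FCFS matching $A$ over $\bZ$, and Loynes' scheme converges to it: for each $N$ and all sufficiently negative $a$, the matchings $A^a$ and $A$ have the same links with $\max(m,n)>N$.
\item[(ii)] The exchanged sequences $(\tc^n)$ and $(\ts^m)$ of $A$ are independent and i.i.d., with laws $\alpha$ and $\beta$. Almost surely the links of $A$ match them FCFS in reversed time, and Loynes' scheme applied to them in reversed time converges to these links.
\end{enumerate}
\end{theorem}

{\bf Remark on uniqueness}: Theorem 3 of \cite{ABMW} is worded without the term ``regular''. What is proved there is that Loynes' scheme converges to the matching given by the stationary pair by pair chain. By (\ref{eq.fatou}), part (i) contains this. Some restriction is unavoidable: if $G$ is complete, then $\{(m,m+d):m\in\bZ\}$ is FCFS for every integer $d$.

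On the other hand, nothing is lost by requiring all items to be matched. Under \cite[Definition 2]{ABMW}, if $c^m$ were unmatched, all servers of a given compatible type would be matched, in increasing order, to customers of index less than $m$. This is impossible, since a.s.\ infinitely many of these servers have positive index. The same holds for an unmatched server.

\section{Exchange transformation and dynamic reversibility}\label{sec.rev}

In this section we construct the sequences together with their matching. The source of randomness is a single bi-infinite word.

\subsection{Admissible words}

A word over $\C\cup\S$ is \emph{admissible} if no customer stands to the left of a compatible server, at any distance. A \emph{core} is a finite admissible word that is either empty, or begins with a customer and ends with a server.

\begin{lemma}\label{lem.B}
The total weight $1/B$ of all cores is finite. With $I=|\C|$,
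\begin{equation}\label{eq.B}
\frac1B=\prod_{c\in\C}\alpha_c\ \sum_{(d_1,\ldots,d_I)}\ \prod_{j=1}^{I-1}\frac{1}{\beta_{\S(C_j)}-\alpha_{C_j}},
\end{equation}
where the sum is over the orderings of $\C$, and $C_j=\{d_1,\ldots,d_j\}$.
\end{lemma}

\begin{proof}
Every core omits some customer type, since a nonempty core omits the neighbors of its last letter. Append customers to a core until all customer types have occurred. The possible endings have total weight $1$. The words so obtained are exactly the words
\[
d_1u_1\,d_2u_2\cdots d_{I-1}u_{I-1}\,d_I,
\]
where $u_j$ is any finite word over $C_j\cup(\S\setminus\S(C_j))$. Each arises once, because the core is recovered by cutting after the last server (it is empty if there is no server). The alphabet of $u_j$ has weight $1-(\beta_{\S(C_j)}-\alpha_{C_j})$, which is less than $1$ by (\ref{eq.crp}). Summing the geometric series gives (\ref{eq.B}).
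\end{proof}

Let $\Omega$ be the set of admissible words $z=(z_i)_{i\in\bZ}$ such that
\begin{equation}\label{eq.balance}
k(z):=\#\{i\le0:z_i\in\C\}=\#\{i\ge1:z_i\in\S\}<\infty.
\end{equation}
Such a word consists of servers, followed by a core, followed by customers. The equality in (\ref{eq.balance}) only fixes the position of the core: if it contains $j$ servers, it begins at site $1-j$. Define a probability $\mu$ on $\Omega$ as follows. Draw the core $w$ with probability $Bp(w)$. Then fill the sites on its left with servers of law $\beta$ and the sites on its right with customers of law $\alpha$, all independently.

Let $\sigma_i$ swap $z_i$ and $z_{i+1}$ if they are incompatible, and do nothing if they are compatible. If $H\subset\bZ$ contains no two consecutive integers, let $\sigma_H$ apply all the $\sigma_i$, $i\in H$, simultaneously.

\begin{lemma}\label{lem.inv}
The map $\sigma_H$ is an involution of $\Omega$ that preserves $\mu$.
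\end{lemma}

\begin{proof}
Choose integers $l<0<r$ outside $H$. Let $\Omega_{l,r}$ be the set of $z\in\Omega$ with only servers at the sites $\le l$ and only customers at the sites $>r$. On this set $\mu$ is a product of three factors. The outer factors are i.i.d.\ servers and i.i.d.\ customers. The middle factor gives mass $Bp(u)$ to each admissible word $u$ on $(l,r]$ with $|l|$ servers and $r$ customers.

Since $l,r\notin H$, the map $\sigma_H$ acts on the three parts separately. On each outer part it is a fixed permutation of the sites. On the middle part it is a weight preserving involution, because it does not change the relative order of any two compatible letters. So it preserves $\Omega_{l,r}$ and the restriction of $\mu$ to it. Now let $l\to-\infty$ and $r\to\infty$.
\end{proof}

\subsection{Two sliding lines}

Take $z^0$ with law $\mu$, and define $z^t$ for all $t\in\bZ$ by
\[
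z^{t+1}=\sigma_{t+2\bZ}\,z^t.
\]
By Lemma \ref{lem.inv} this recursion can be solved in both directions, and \emph{every $z^t$ has law $\mu$}. We split $z^t$ into a customer line $x^t$ and a server line $y^t$:
\[
x^t_m=z^t_{2m-t+1},\qquad y^t_n=z^t_{t-2n}.
\]
As $t$ grows, the first line slides to the left and the second slides to the right. The cells $y_n$ and $x_m$ meet at step $t=m+n$. Before this step they occupy the sites $m-n$ and $m-n+1$, in this order, and after it they occupy the same sites in the opposite order. The recursion therefore reads
\begin{equation}\label{eq.meet}
(x^{t+1}_m,\,y^{t+1}_n)=
\begin{cases}
(y^t_n,\,x^t_m)&\text{if }x^t_m\sim y^t_n,\\
(x^t_m,\,y^t_n)&\text{otherwise,}
\end{cases}
\qquad t=m+n.
\end{equation}
In words, two cells exchange their contents exactly when these are compatible. Let $A$ be the set of pairs $(m,n)$ for which an exchange takes place.

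\begin{proposition}\label{prop.main}
Almost surely the limits
\[
c^m=\lim_{t\to-\infty}x^t_m,\qquad s^n=\lim_{t\to-\infty}y^t_n,\qquad
\ts^m=\lim_{t\to+\infty}x^t_m,\qquad \tc^n=\lim_{t\to+\infty}y^t_n
\]
exist, and the following statements hold.
\begin{enumerate}
\item[(a)] Both $(c,s)$ and $(\tc,\ts)$ have law $\alpha^{\otimes\bZ}\otimes\beta^{\otimes\bZ}$.
\item[(b)] $A$ is a FCFS matching of $c$ and $s$. Its exchanged sequences are $\tc$ and $\ts$, and it matches them FCFS in reversed time.
\item[(c)] At time $N$, exactly $k(z^{2N+1})$ customers and as many servers wait in $A$. The event that nobody waits has probability $B$. Given this event, the pairs $(c^n,s^n)_{n>N}$ are i.i.d.\ with law $\alpha\otimes\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
At an exchange, $y^t_n$ stands to the left of $x^t_m$ in the admissible word $z^t$. Hence $y^t_n$ is the server and $x^t_m$ is the customer. So $x_m$ can only change from a customer to a server, and $y_n$ only from a server to a customer. Each cell thus changes at most once, and the limits exist.

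(a) Fix finitely many cells. They occupy distinct sites of $z^t$, which has law $\mu$. As $t\to-\infty$, the sites of the $x$-cells tend to $+\infty$ and those of the $y$-cells tend to $-\infty$. With probability tending to one, they lie respectively to the right and to the left of the core. Given such a core, the contents of the cells are independent, with laws $\alpha$ and $\beta$ respectively. This gives the law of $(c,s)$. For $t\to+\infty$ the two sides are interchanged, which gives the law of $(\tc,\ts)$.

(b) By (a), each cell starts with a customer and ends with a server, or conversely, so it changes exactly once. Thus $A$ is a matching, and by (\ref{eq.meet}) its exchanged sequences are $\tc$ and $\ts$. Take two distinct links $(m,n')$ and $(m',n)$. Since $(m,n)\notin A$, the contents of $x_m$ and $y_n$ are incompatible when they meet. If $m<m'$ and $n<n'$, neither cell has changed yet, and these contents are $c^m$ and $s^n$. If $m>m'$ and $n>n'$, both cells have already changed, and the contents are $\ts^m$ and $\tc^n$. These are the two FCFS properties.

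(c) Put $t=2N+1$. The sites $\le0$ of $z^t$ carry the cells $x_m$ with $m\le N$ and $y_n$ with $n>N$. The two cells of a link $(m,n)$ always hold one customer and one server. If $m,n\le N$, the exchange has taken place, and if $m,n>N$, it has not. In both cases the server is at a site $\le0$ and the customer at a site $\ge1$, so the link contributes nothing to (\ref{eq.balance}). If $m\le N<n$, both cells are at sites $\le0$, and the link contributes $1$ to the first count in (\ref{eq.balance}). If $n\le N<m$, it contributes $1$ to the second count. This proves the first assertion.

In particular, nobody waits exactly when the core of $z^t$ is empty, which has probability $B$. In that case $c^n=x^t_n$ and $s^n=y^t_n$ for all $n>N$. Given that the core is empty, these letters are independent with laws $\alpha$ and $\beta$.
\end{proof}

\section{Loynes' construction}\label{sec.loynes}

It remains to show that $A$ is the Loynes limit and the only regular FCFS matching. This takes two lemmas and a proposition. Let $\tau_q=\inf\{N\ge1:O^{0,q}_N=\emptyset\}$.

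\begin{lemma}[Stability]\label{lem.kac}
For every $q\in\Q$ we have $E(\tau_q)<\infty$.
\end{lemma}

\begin{proof}
For $j\ge0$, consider the event that $-j$ is the last time $\le0$ at which nobody waits in $A$. By Proposition \ref{prop.main}(c) and Lemma \ref{lem.rule}, its probability is $B\,P(\tau_\emptyset>j)$. These events are disjoint, so $E(\tau_\emptyset)\le1/B$. If $q\ne\emptyset$, the arrival of the two lists of $q$, pair by pair, leads from $\emptyset$ to $q$ without returning to $\emptyset$. This has some probability $\delta>0$, and so $\delta\,E(\tau_q)\le E(\tau_\emptyset)$.
\end{proof}

Thus $\sum_{a\le N}P(\tau_q>N-a)<\infty$. By the Borel--Cantelli lemma, almost surely, for all $q\in\Q$ and $N\in\bZ$,
\begin{equation}\label{eq.bc}
\text{there are only finitely many $a\le N$ such that $O^{a,q}$ avoids $\emptyset$ throughout $(a,N]$.}
\end{equation}

\begin{lemma}[Erasing]\label{lem.erase}
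For every finite $F\subset\Q$ there is a finite sequence of compatible pairs whose arrival takes every state of $F$ to $\emptyset$.
\end{lemma}

\begin{proof}
When a compatible pair arrives, the length of the state drops by one if both items find waiting partners, and is unchanged otherwise. In particular $\emptyset$ stays empty. So it is enough to shorten any given nonempty state: we can then empty one state of $F$, next the current image of a second one, and so on.

Let $c_0$ and $s$ be the types of a waiting customer and a waiting server, and let $c_0,s_1,c_1,\ldots,s_h,c_h,s$ be a path in $G$. Let $(c_1,s_1),\ldots,(c_h,s_h)$ arrive, and suppose that the length never drops. By induction, a customer of type $c_{i-1}$ is waiting when $(c_i,s_i)$ arrives. Hence $s_i$ finds a partner, so $c_i$ finds none and joins its list. The list of servers therefore never changes. But then $c_h$ does find a partner, since $c_h\sim s$. This is a contradiction.
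\end{proof}

Call $R\in\bZ$ a \emph{regeneration time} if $O^a_R=\emptyset$ for all $a\le R$.

\begin{proposition}\label{prop.regen}
Almost surely there are arbitrarily negative regeneration times.
\end{proposition}

\begin{proof}
Let $F_0=\{O^a_0:a\le0\}$. If $b$ is the last time in $[a,0]$ at which $O^a$ is empty, then $O^a_0=O^b_0$, and $O^b$ avoids $\emptyset$ throughout $(b,0]$. By (\ref{eq.bc}) there are only finitely many such $b$, so $F_0$ is a.s.\ finite. Choose a deterministic finite $F\subset\Q$ with $P(F_0\subset F)>0$, and a sequence of $\ell$ pairs for $F$ as in Lemma \ref{lem.erase}.

The set $F_0$ depends only on the arrivals up to time $0$. So with positive probability $F_0\subset F$ and the chosen pairs arrive at times $1,\ldots,\ell$. Then $\ell$ is a regeneration time: the processes started at $a\le0$ are emptied, and those started later see only compatible pairs and stay empty. By the ergodic theorem, regeneration times have positive density among the negative integers.
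\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Proposition \ref{prop.main}(a), we may take $(c,s)$ to be the sequences constructed in Section \ref{sec.rev}.

(i) By Proposition \ref{prop.main}(b), (c) and (\ref{eq.fatou}), $A$ is a.s.\ a regular FCFS matching. Fix a realization for which (\ref{eq.bc}) and Proposition \ref{prop.regen} hold. Let $M$ be any regular FCFS matching, and let $R$ be a regeneration time. There are finitely many states of each length, so $M$ is in one and the same state $q\in\Q$ at infinitely many negative times. By Lemma \ref{lem.rule} and (\ref{eq.bc}), $M$ is empty at some time $b\le R$. From then on it follows $O^b$, so it is empty at time $R$. Hence the links of $M$ with $\max(m,n)>R$ are exactly those of $A^R$. The same is true of every $A^a$ with $a\le R$. Since $R$ can be taken arbitrarily negative, $M=A$ and $A^a$ converges to $A$.

(ii) The law of the exchanged sequences and the reversed FCFS property are given by Proposition \ref{prop.main}(a), (b). Thus the links $(-n,-m)$, $(m,n)\in A$, form a FCFS matching of the i.i.d.\ sequences $(\tc^{-n})$ and $(\ts^{-m})$. Its lists at time $N$ have the same length as those of $A$ at time $-N-1$, so it is a.s.\ regular by (\ref{eq.fatou}). Part (i), applied to these sequences, shows that it is their Loynes limit.
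\end{proof}

\section{Stationary distributions}\label{sec.stat}

We end by reading the product forms off the same construction. Fix $N$, and put
\[
X_m=x_m^{m+N+1},\qquad Y_n=y_n^{n+N+1}.
\]
Thus $X_m$ is $\ts^m$ if the partner of $c^m$ has index at most $N$, and is $c^m$ otherwise. Likewise $Y_n$ is $\tc^n$ if the partner of $s^n$ has index at most $N$, and is $s^n$ otherwise. Consider the following four words, in which the bar separates site $0$ from site $1$:
\[
\begin{array}{lr@{\;}c@{\;}l}
\text{server by server, }Z^s: & \cdots X_{N-1}\,X_N&|&X_{N+1}\,X_{N+2}\cdots\\
\text{customer by customer, }Z^c: & \cdots Y_{N+2}\,Y_{N+1}&|&Y_N\,Y_{N-1}\cdots\\
\text{pair by pair backward, }D: & \cdots X_{N-1}\,X_N&|&Y_N\,Y_{N-1}\cdots\\
\text{pair by pair forward, }E: & \cdots Y_{N+2}\,Y_{N+1}&|&X_{N+1}\,X_{N+2}\cdots
\end{array}
\]
The state at time $N$ of each stationary detailed chain of \cite{ABMW} is the part of the corresponding word that runs from its first customer to its last server. There the $Y$'s are listed by increasing index, and for $D$ and $E$ the two sides of the bar are listed separately. The next theorem is therefore Theorem 5 of \cite{ABMW}, including the equality of the normalizing constants.

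\begin{theorem}
Each of the four words has law $\mu$. In particular, the states of each of $Z^s$, $Z^c$, $D$ and $E$ correspond to the cores $w$, and their stationary probabilities are $Bp(w)$, with $B$ given by (\ref{eq.B}).
\end{theorem}

\begin{proof}
A \emph{staircase} is a map $\theta:\bZ\to\bZ$ with $\theta(i)\equiv i\pmod2$ and $|\theta(i)-\theta(i-1)|=1$ for all $i$. Define the word $z^\theta$ by
\[
z^\theta_i=z_i^{\min(\theta(i-1),\,\theta(i))}.
\]
We have $X_{N+i}=z_i^{2N+1+i}$ and $Y_{N+1-i}=z_i^{2N+2-i}$. So the four words are $z^\theta$ with $\theta(i)-(2N+2)$ equal to $i$, $-i$, $-|i|$ and $|i|$ respectively. We show that every $z^\theta$ has law $\mu$.

The staircase $\theta_t$ with values in $\{t,t+1\}$ gives the word $z^t$. Raising a staircase by $2$ at a local minimum $i$ applies $\sigma_i$ to its word, and by Lemma \ref{lem.inv} this preserves the law $\mu$. A staircase $\theta\ge\theta_t$ that differs from $\theta_t$ at finitely many points is reached from $\theta_t$ by finitely many such moves. (To go back, repeatedly lower a highest point among those where the two differ.) Hence its word has law $\mu$.

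An arbitrary staircase agrees with one of this kind on any given finite interval: take $t$ below its values on the interval, and descend on both sides until $\theta_t$ is met. So $z^\theta$ has the finite dimensional distributions of $\mu$.
\end{proof}

\end{document}
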